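\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,dsfont,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionH}{Assumption H}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb R^d}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Cl}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\xbar}{\overline x}
\newcommand{\OT}{\mathcal T}
\newcommand{\OG}{\mathcal G}
\newcommand{\OV}{\mathcal V}
\newcommand{\fT}{\widehat{\mathcal T}}
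\newcommand{\fG}{\widehat{\mathcal G}}
\newcommand{\fPhi}{\widehat\varPhi}
\newcommand{\fPi}{\widehat\varPi}
\newcommand{\fJ}{\widehat J}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\gate}{\mathds 1\{v\text{ is a gate}\}}

\title{A Short Proof of the Triangle Condition for the\\ Marked Random Connection Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the marked random connection model, the points of a marked Poisson process on $\Rd$ are joined independently, with a probability that depends on their displacement and their marks. We give a short proof of the results of Dickson and Heydenreich on this model in high dimensions: the triangle condition, the Ornstein--Zernike equation and the infrared bound. The first two are obtained under fewer hypotheses and with smaller error terms. The infrared bound as originally stated is false, as a two-mark example shows. We prove it under a weak spectral gap condition that holds in all the original examples, and we prove a substitute that needs no gap. The proof rests on one expansion relating two intensities and on Young's inequality with its sharp constant.
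\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Mean-field behaviour in percolation}

The triangle condition of Aizenman and Newman \cite{AN84} is the standard criterion for mean-field behaviour in percolation. Hara and Slade \cite{HS90} verified it on high-dimensional lattices by the lace expansion. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} brought the expansion to the random connection model, and Dickson and Heydenreich \cite{DH} extended it to models with marks. Critical exponents were then derived by Caicedo and Dickson \cite{CD}. Most of the length of \cite{DH} goes into a bootstrap in Fourier space and a case-by-case study of diagrams with a displacement factor.

For lattice models without marks, Duminil-Copin, Markar, Panis and Slade \cite{DMPS} recently found a simpler route to the triangle condition. They start from a sprinkling inequality \cite[Lemma~2.4]{Hut19} and bound the two-point function by the Green function of a random walk whose step law is the two-point function at a smaller parameter. Blanc-Renaudie \cite{BR} independently developed a related induction. The method of \cite{DMPS} uses inequalities only, and does not give an Ornstein--Zernike equation.

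We borrow the sprinkling idea from these works. In the continuum it becomes very short, because the sharp form of Young's inequality shows that \emph{every} random walk on $\Rd$ with a bounded step density spreads at a universal rate \cite{BC14}. No control of moments or of a correlation length is needed.

\subsection{The Marked Random Connection Model}

We use the setting of \cite{DH}. Let $(\Ecal,\Pcal)$ be a separable probability space of marks, let $\X=\Rd\times\Ecal$, and let $\nu=\mathrm{Leb}\otimes\Pcal$. The vertices of the random graph $\xi$ form a Poisson process $\eta$ of intensity $\lambda\nu$. Two vertices $x=(\xbar,a)$ and $y=(\overline y,b)$ are adjacent, independently of other pairs, with probability $\varphi(x,y)=\varphi(\xbar-\overline y;a,b)$. Here $\varphi$ is even in the spatial variable and symmetric in the marks. We write $\xi^{x_1,\dots,x_n}$ for the graph with the points $x_1,\dots,x_n$ added, and $\tau_\lambda(x,y)$ for the probability that $x$ and $y$ are connected in $\xi^{x,y}$.

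We identify a kernel with its integral operator on $L^2(\X)$. The operators with kernels $\varphi$ and $\tau_\lambda$ are $\varPhi$ and $\OT_\lambda$, so $\OT_0=\varPhi$. For a translation-invariant kernel $K$ and $k\in\Rd$, the operator $\widehat K(k)$ on $L^2(\Ecal)$ has kernel $\int\e^{ik\cdot\xbar}K(\xbar;a,b)\,\dd\xbar$. We write $\|\cdot\|$ for the operator norm and $\Sp(\cdot)$ for the supremum of the spectrum. The susceptibility, the critical intensity and the triangle are
\[
\chi(\lambda):=\|\fT_\lambda(0)\|,\qquad
\lambda_O:=\inf\{\lambda:\chi(\lambda)=\infty\},\qquad
\triangle_\lambda:=\lambda^2\operatorname*{ess\,sup}_{x,y\in\X}\OT_\lambda^3(x,y).
\]

\subsection{Overview}

Section~\ref{sec:results} states the results and compares them with \cite{DH}, and Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:expansion} writes the Hara--Slade expansion as a fixed-point equation, which relates any two intensities $\mu<\lambda$. Section~\ref{sec:subcritical} bounds its terms, assuming that polygons with at most $30$ sides are small. Once the marks are frozen, all diagrams are handled by removing ears. One consequence is that $(\lambda-\mu)\chi(\mu)\le1+o(1)$. A sprinkling step of size $1/\chi(\mu)$ therefore covers almost all of the distance from $\mu$ to $\lambda$. By Young's inequality, such a step multiplies the polygons by at most a constant, and this closes the bootstrap in Section~\ref{sec:uniform}. The theorems are deduced in Section~\ref{sec:proofs}, and Appendix~\ref{app} contains the counterexample.

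It is remarked in \cite[Section~2.2]{DH} that a larger threshold dimension permits a simpler proof of the same statement. We use this freedom fully, so our argument does not address spread-out models in dimensions close to $6$.

\section{Results}\label{sec:results}

\subsection{Two-Point Operator}

As in \cite[Section~5.2]{DH}, the unit of length is chosen so that $\Sp(\fPhi(0))=1$, and all hypotheses and conclusions are read in this unit.\footnote{Some such convention is necessary, since $\triangle_\lambda$ is scale invariant and hypothesis (H.3) of \cite{DH} is not.} Put $\eps_k:=1-\Sp(\fPhi(k))$. For a translation-invariant kernel $K$, put\footnote{Essential suprema over marks are used in \cite{DH}. This makes no difference. Set $\varphi(\cdot;a,b)=0$ on the null set of pairs for which it lies outside the support of its law in $L^1(\Rd)$. The quantities in (H.1) and \eqref{eq:g} are $L^1$-continuous on $[0,1]$-valued functions, so their essential suprema become suprema.}
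\[
\|K\|_*:=\sup_{a,b}\int|K(\xbar;a,b)|\,\dd\xbar,\qquad
K^{[k]}(\xbar;a,b):=(1-\cos k\cdot\xbar)\,K(\xbar;a,b).
\]

\begin{assumptionH}
There are $d$-independent constants $C_0\ge1$ and $c_0>0$ such that for all $k\in\Rd$:
\begin{enumerate}[label=\textbf{(H.\arabic*)},leftmargin=4em]
\item $\|\varphi\|_*\le C_0$ and $\|\varphi^{[k]}\|_*\le C_0\eps_k$;
\item $\eps_k\ge c_0(|k|^2\wedge1)$.
\end{enumerate}
\end{assumptionH}

These are hypotheses (H.1) and (H.2) of \cite{DH}. With $\star$ denoting convolution on $\Rd$, our small parameters are
\begin{equation}\label{eq:g}
g:=\sup_{\xbar,a_1,\dots,a_6}\big(\varphi(\cdot;a_1,a_2)\star\varphi(\cdot;a_3,a_4)\star\varphi(\cdot;a_5,a_6)\big)(\xbar),\qquad\beta:=g^{1/4}.
\end{equation}

\begin{remark}
We do not need hypothesis (H.3) of \cite{DH}. Indeed $g\le C_0^2(\e/3)^{d/2}\to0$ by \eqref{eq:young} below. If (H.3) holds with a function $g(d)$, then $g\le g(d)$. The parameter called $\beta$ in \cite{DH} is either $g(d)^{1/4}$ or, in a regime where $d\,g(d)^{1/d}\to0$, it is $g(d)^{1/4}(d\,g(d)^{1/d})^{-3/2}$. For large $d$ it is therefore at least our $\beta$.
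\end{remark}

The function $\tau_{\lambda_O}$ need not be integrable. We show that it is square integrable and that its Plancherel transform has a norm-continuous version on $k\ne0$. This version is $\fT_{\lambda_O}(k)$.

\begin{theorem}\label{thm:OZE}
Under Assumption H there are $d^*>6$ and $C$, depending only on $C_0$ and $c_0$, such that the following holds for $d\ge d^*$ and $\lambda\in[0,\lambda_O]$. There are operators $\varPi_\lambda$ and $\fPi_\lambda(k)$, $k\in\Rd$, of norm at most $C\beta^4$, such that
\begin{align*}
\OT_\lambda&=\varPhi+\varPi_\lambda+\lambda\OT_\lambda(\varPhi+\varPi_\lambda)&&\text{if }\lambda<\lambda_O,\\
\fT_\lambda(k)&=\fPhi(k)+\fPi_\lambda(k)+\lambda\fT_\lambda(k)\big(\fPhi(k)+\fPi_\lambda(k)\big)&&\text{if }\lambda<\lambda_O\text{ or }k\ne0.
\end{align*}
\end{theorem}

Let $\gamma\le1$ be the largest number such that the compact operator $\fPhi(0)$ has no spectrum in $(1-\gamma,1)$. The eigenvalue $1$ need not be simple.

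\begin{theorem}\label{thm:IR}
Under Assumption H there are $d^*>6$ and $C$, depending only on $C_0$ and $c_0$, such that for $d\ge d^*$, $\lambda\in[0,\lambda_O]$ and $k\ne0$ we have $\triangle_\lambda\le C\beta^4$ and
\begin{equation}\label{eq:IRgeneral}
\lambda\|\fT_\lambda(k)\|\le C\,(|k|\wedge1)^{-2-C\beta^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:IRsharp}
\lambda\|\fT_\lambda(k)\|\le\frac{\Sp(\fPhi(k))+C\beta}{\Sp(\fPhi(0))-\Sp(\fPhi(k))}\vee1
\qquad\text{provided that }\gamma\ge\beta^2\text{ or }\eps_k\ge\beta^3.
\end{equation}
\end{theorem}

These theorems contain every assertion of \cite[Theorems~2.4 and~2.5]{DH} with one exception: there, \eqref{eq:IRsharp} is stated without a proviso. In that generality it is false.

\begin{prop}\label{prop:counter}
There is a two-mark model satisfying {\rm(H.1)--(H.3)} of \cite{DH} such that, for every large $d$, some $\lambda<\lambda_O$ and some $k$ with $0<\eps_k\le1$ satisfy $\lambda\|\fT_\lambda(k)\|\ge3/\eps_k$.
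\end{prop}

The step that fails is \cite[Lemma~6.4]{DH}. It bounds the variation in $k$ of $\Sp(\fPhi(k)+\fPi_\lambda(k))-\Sp(\fPhi(k))$ by that of $\fPi_\lambda(k)$, but such a difference can vary even when the perturbation is constant.

\begin{remark}
The bound on $\triangle_\lambda$ uses only $\|\varphi\|_*\le C_0$. In particular, above a universal dimension the triangle condition holds for every single-mark model with $0<\int\varphi<\infty$. We do not know whether the term $C\beta^2$ in the exponent of \eqref{eq:IRgeneral} can be removed when there is no gap.
\end{remark}

\subsection{Examples of Models}

In all four families of \cite[Section~2.3]{DH}, $\gamma$ is bounded below as $d\to\infty$, so \eqref{eq:IRsharp} applies to every $k\ne0$. For the single-mark and Gaussian models $\fPhi(0)$ has rank one. For the factorised model it does not depend on $d$. For the Boolean model with radii $R(a)\le R_{\max}$, put $t_a:=\frac d2(1-R(a)/R_{\max})$. The kernel of $\fPhi(0)$ is then proportional to $(1-(t_a+t_b)/d)^d$, which is within $1/d$ of the rank-one kernel $\e^{-t_a}\e^{-t_b}$. The norm of the latter is bounded below, because in that model $t_a$ is bounded on a fixed fraction of the marks. Hence $\gamma\to1$.

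\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may change from line to line. They do not depend on $d$, on $k$ or on the intensities. We write $\le$ for the pointwise order of kernels and $\succeq$ for the order of quadratic forms. Put $\OG_\lambda:=1+\lambda\OT_\lambda$ and $\lambda_*:=\lambda_O\wedge2$.

\subsection{Probabilistic Lemmas}

We use three standard facts.

\paragraph{The Mecke equation} \cite[Chapter~4]{LP17}. For $f\ge0$, the expected sum of $f(\xi,x_1,\dots,x_n)$ over distinct $x_1,\dots,x_n\in\eta$ equals $\lambda^n\int\E f(\xi^{x_1,\dots,x_n},x_1,\dots,x_n)\,\dd\nu^{\otimes n}$.

\paragraph{The BK inequality} (\cite{HHLM}; see \cite[Theorem~1.13]{CD} for marks). Let $D$ be a simple graph on distinct points $x_1,\dots,x_n$. The probability that the edges of $D$ are realised in $\xi^{x_1,\dots,x_n}$ by paths meeting only at common endpoints is at most $\prod_{x_ix_j\in D}\tau_\lambda(x_i,x_j)$. A factor improves to $\varphi$ if that path must be a single edge. It improves to $\tau_\mu$ if the interior of that path must lie in an independent thinning of $\eta$ of intensity $\mu\nu$ (regard the thinning label as part of the mark).

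\paragraph{The Markov property} (\cite{HHLM}; see \cite[Section~7]{CL} for general spaces). Condition on the cluster $\Cl$ of $u$ in $\xi^u$, with its edges, and suppose that it is finite. The rest of the graph is then a random connection model of intensity $\lambda(1-\rho_\Cl)\nu$, where
\begin{equation}\label{eq:rho}
\rho_\Cl(x):=1-\prod_{y\in\Cl}(1-\varphi(y,x))\le\sum_{y\in\Cl}\varphi(y,x).
\end{equation}

\subsection{Convolution and Operator Lemmas}

For $N\ge2$ and $p=N/(N-1)$, Young's inequality with its sharp constant \cite{Bec75,BL76} reads
\[
\|f_1\star\dots\star f_N\|_\infty\le\big(p^{N-1}/N\big)^{d/2}\prod_i\|f_i\|_p .
\]
Following \cite{BC14}, we apply it to functions with $0\le f_i\le P$, so that $\|f_i\|_p\le P^{1/N}\|f_i\|_1^{1-1/N}$. This gives
\begin{equation}\label{eq:young}
\|f_1\star\dots\star f_N\|_\infty\le Y_N\,P\,\Big(\prod_i\|f_i\|_1\Big)^{1-1/N},\qquad Y_N:=\big(1\wedge\tfrac\e N\big)^{d/2},
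\end{equation}
which is also true for $N=1$. We also need the usual splitting of cosines \cite{FH17},
\begin{equation}\label{eq:cos}
1-\cos(t_1+\dots+t_n)\le n\sum_j(1-\cos t_j).
\end{equation}
It follows from $|1-\e^{i\sum t_j}|\le\sum|1-\e^{it_j}|$ and the Cauchy--Schwarz inequality.

All our kernels are even in $\xbar$. If $\|K\|_*<\infty$, then $K$ and $\widehat K(k)$ have norm at most $\|K\|_*$, the map $k\mapsto\widehat K(k)$ is norm-continuous, and $\|\widehat K(0)-\widehat K(k)\|\le\|K^{[k]}\|_*$. Since $\tau_\lambda$ is non-negative and increasing in $\lambda$, we have $\chi(\lambda)=\Sp(\fT_\lambda(0))$, and $\chi$ increases from $\chi(0)=1$.

\begin{lemma}\label{lem:basic}
For $\mu,\delta\ge0$,
\begin{equation}\label{eq:sprinkle}
\OT_{\mu+\delta}\le\sum_{n\ge1}\delta^{n-1}\OT_\mu^n .
\end{equation}
In particular $\lambda_O\ge\mu+1/\chi(\mu)$ whenever $\chi(\mu)<\infty$. For $\lambda<\lambda_*$, $n\ge1$ and $k\in\Rd$,
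\begin{align}
\|\OT_\lambda^n\|_*&\le C\chi(\lambda)^n,\label{eq:mass}\\
\OT_\lambda^{[k]}&\le\OG_\lambda^2\,\varPhi^{[k]}\,\OG_\lambda^2,\label{eq:displace}\\
\fG_\lambda(k)&\succeq0.\label{eq:positive}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:sprinkle}, split $\eta$ into independent processes of intensities $\mu\nu$ and $\delta\nu$. Cut a connecting path at its vertices of the second kind, and apply the Mecke equation and the BK inequality.

Cutting a path at its first and last interior vertices gives $\OT_\lambda\le\varPhi+\lambda\varPhi^2+\lambda^2\varPhi\OT_\lambda\varPhi$. The Cauchy--Schwarz inequality in $L^2(\Ecal)$ gives $\|K_1K_2K_3\|_*\le\|K_1\|_*\|\widehat K_2(0)\|\,\|K_3\|_*$ for non-negative kernels. This yields \eqref{eq:mass} for $n=1$, and then for $n\ge2$ by writing $\OT_\lambda^n=\OT_\lambda\OT_\lambda^{n-2}\OT_\lambda$.

For \eqref{eq:displace}, apply \eqref{eq:cos} along a self-avoiding path $x_0,\dots,x_n$. In the term of the edge $x_{j-1}x_j$, bound $n$ by $j(n-j+1)$. This is the number of ways to choose one vertex from $x_0,\dots,x_{j-1}$ and one from $x_j,\dots,x_n$. Sum over the edge and the two vertices by the Mecke equation and the BK inequality. The identity terms in the four factors $\OG_\lambda$ account for coinciding vertices.

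Finally, as in \cite{AN84}, $\lambda\langle f,\OG_\lambda f\rangle=\E\sum_{\Cl}|\sum_{x\in\Cl}f(x)|^2\ge0$ for bounded $f$ of bounded support, where the sum is over the clusters of $\xi$. Thus \eqref{eq:positive} holds for almost every $k$, and by continuity for all $k$.
\end{proof}

\section{The Expansion}\label{sec:expansion}

Fix $0<\lambda<\lambda_*$. Clusters are then finite, by \eqref{eq:mass}. The decomposition below is that of \cite{HS90,HHLM}, except that we may start it from any thinning.

\begin{definition}
Fix a root $u\in\X$ and a function $\rho\colon\X\to[0,1]$. Under $\E_\rho$, each vertex $x\ne u$ is \emph{blocked} independently with probability $\rho(x)$. A vertex is \emph{free} if it is joined to $u$ by a path without blocked vertices; in particular $u$ is free. For $v$ in the cluster of $u$, a vertex other than $u$ and $v$ is \emph{pivotal} for $v$ if it lies on every path from $u$ to $v$. We call such a $v$ a \emph{gate} if it is not free but all its pivotal vertices are. A gate is \emph{direct} if some path from $u$ to it has no blocked interior vertex.
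\end{definition}

For bounded $f\colon\X\to\mathbb C$ put $H(u,\rho):=\E_\rho\sum_{y\text{ free}}f(y)$. This is the expected sum of $f$ over the cluster of $u$ at intensity $\lambda(1-\rho)\nu$. In particular $H$ is bounded and $H(u,0)=\OG_\lambda f(u)$. For a function $Q$ of $(u,\rho)$, define
\[
\OV Q(u,\rho):=\lambda\int\E_\rho\big[\gate\,Q(v,\rho_\Cl)\big]\,\nu(\dd v).
\]
Here the event refers to $\xi^{u,v}$, while $\Cl$ is the cluster of $u$ in $\xi^u$, that is, without $v$.

\begin{prop}\label{prop:fixed}
We have $H(u,\rho)=\OG_\lambda f(u)-\OV H(u,\rho)$.
\end{prop}

\begin{proof}
The difference $\OG_\lambda f(u)-H(u,\rho)$ is the expected sum of $f(y)$ over the non-free $y$ in the cluster of $u$. List the pivotal vertices of such a $y$ in order, followed by $y$ itself, and say that $y$ lies \emph{behind} each entry. The list contains exactly one gate, namely its first non-free entry. By the Mecke equation, the difference equals
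\[
\lambda\int\E_\rho\Big[\gate\sum_{y\text{ behind }v}f(y)\Big]\,\nu(\dd v).
\]
Whether $v$ is a gate depends only on the edges and blocking labels within $\Cl\cup\{v\}$. The vertices behind $v$ form the cluster of $v$ after $\Cl$ is deleted. By the Markov property, the sum has conditional expectation $H(v,\rho_\Cl)$.
\end{proof}

On functions of $u$ alone, $\OV^n$ acts through a kernel $\pi^{(n)}_\rho\ge0$, given by
\begin{equation}\label{eq:pi}
\pi^{(1)}_\rho(u,v)=\lambda\,\E_\rho\gate,\qquad
\pi^{(n+1)}_\rho(u,y)=\lambda\int\E_\rho\big[\gate\,\pi^{(n)}_{\rho_\Cl}(v,y)\big]\,\nu(\dd v).
\end{equation}
Now let $0\le\mu<\lambda$ and $\delta:=\lambda-\mu$. Take $\rho\equiv\delta/\lambda$ and drop it from the notation. Then $H=\OG_\mu f$. A vertex is a direct gate exactly when it is blocked and is joined to $u$ by a path with unblocked interior. So direct gates contribute $\delta\tau_\mu$ to $\pi^{(1)}$, and we write $\pi^{(1)}=\delta\tau_\mu+\widetilde\pi^{(1)}$.

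Iterating Proposition~\ref{prop:fixed} $n$ times leaves a remainder of at most $\|\pi^{(n)}\|_*\sup|H|$. Hence, if $\sum_n\|\pi^{(n)}\|_*<\infty$, then
\begin{equation}\label{eq:expansion}
\OG_\mu=(1-\delta\OT_\mu+R_{\mu,\lambda})\,\OG_\lambda,\qquad
R_{\mu,\lambda}:=-\widetilde\pi^{(1)}+\sum_{n\ge2}(-1)^n\pi^{(n)}.
\end{equation}
Since $f$ was arbitrary and all kernels have finite $\|\cdot\|_*$, this holds on $L^2(\X)$, and after Fourier transformation it holds on $L^2(\Ecal)$ for every $k$.

\section{Sub-Critical Convergence}\label{sec:subcritical}

\subsection{The Bootstrap Function}

Define the polygons and the bootstrap function by
\[
P_m(\lambda):=\sup_{\xbar,a_1,b_1,\dots,a_m,b_m}\big(\tau_\lambda(\cdot;a_1,b_1)\star\dots\star\tau_\lambda(\cdot;a_m,b_m)\big)(\xbar),\qquad
F(\lambda):=\max_{2\le m\le30}\frac{P_m(\lambda)}{P_m(0)}.
\]
Note that $P_1\le1$, $P_3(0)=g$ and $P_{m+1}(\lambda)\le\|\tau_\lambda\|_*P_m(\lambda)$.

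Throughout this section, $\kappa\ge1$ is fixed, $0<\lambda<\lambda_*$, and we assume $F(\lambda)\le\kappa+1$. Constants, and the meaning of ``large $d$'', may depend on $\kappa$. Thus $P_1(\lambda),P_2(\lambda)\le C$, and $P_m(\lambda)\le Cg$ for $3\le m\le30$.

\subsection{Diagrammatic bounds}

\begin{definition}
A \emph{block} from $u$ to $v$ is one of the following graphs, whose edges we call \emph{lines}:
\begin{enumerate}[label=(\Roman*)]
\item the single line $uv$, in which case we put $w:=v$;
\item a cycle $t\,w\,v\,w'$ of four lines, with either $t=u$ or a further line $ut$, the \emph{stem}.
\end{enumerate}
A \emph{pointed} block has in addition a distinguished vertex $z\ne v$, which is either one of its vertices or a new vertex subdividing one of its lines. A \emph{ladder} of length $n$ consists of blocks $B_i$ from $u_{i-1}$ to $u_i$ for $1\le i\le n$, all but the last pointed, and of a \emph{rung} of one or two lines from $z_i$ to $w_{i+1}$ for each $i<n$. For $n=1$ we allow type II only. If $u_0$ has degree one, its line is the \emph{handle}.
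\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw (0,0)--(3.9,0)--(4.9,0.7)--(5.9,0)--(4.9,-0.7)--(3.9,0);
\draw (5.9,0)--(7.6,0);
\draw[dashed] (1.3,0)--(3,1)--(4.9,0.7);
\draw[dashed] (4.9,-0.7)--(7.6,0);
\foreach \x/\y in {0/0,1.3/0,2.6/0,3.9/0,4.9/0.7,4.9/-0.7,5.9/0,7.6/0,3/1}
  \filldraw (\x,\y) circle (1.5pt);
\node[below] at (0,0) {$u_0$};
\node[below] at (1.3,0) {$z_1$};
\node[below] at (2.6,0) {$u_1=w_1$};
\node[below] at (3.8,0) {$t_2$};
\node[above] at (4.9,0.7) {$w_2$};
\node[below] at (4.9,-0.7) {$z_2=w_2'$};
\node[above] at (6.1,0) {$u_2$};
\node[right] at (7.6,0) {$u_3=w_3$};
\end{tikzpicture}
\caption{A ladder with blocks of types I, II, I and handle $u_0z_1$. The rungs are dashed.}
\end{figure}

There are at most $C^n$ ladders of length $n$, and each has at most $8n$ lines. For a ladder $L$, put $\mu\tau_\mu$ on the handle and $\tau_\lambda$ on every other line, and integrate over all vertices except $u_0$ and $u_n$. Call the resulting kernel $K_L$.

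\begin{lemma}\label{lem:ladder}
For $n\ge2$ we have $\pi^{(n)}\le\delta\,C^n\sum_LK_L$, where the sum is over ladders of length $n$. The same bound with $n=1$ holds for $\widetilde\pi^{(1)}$.
\end{lemma}

\begin{proof}
We first show that if $v$ is a gate, then $\xi^{u,v}$ contains a subdivision of a block from $u$ to $v$ in which $w$ is blocked. For a direct gate, take the path in the definition. Otherwise let $t$ be the last pivotal vertex for $v$, or $t=u$ if there is none. Since $t$ is free, an unblocked path joins $u$ to $t$, and this is the stem. Every path from $t$ to $v$ meets the stem only in $t$. It also has a blocked interior vertex, because $v$ is not direct. No vertex separates $t$ from $v$, so Menger's theorem gives two such paths with disjoint interiors. Choose blocked interior vertices $w$ and $w'$ on them.

Every $y\in\Cl$ is joined to $u$ by a path avoiding $v$. Follow it from $y$ until it first meets the subdivided block, at a vertex $z\ne v$ (possibly $z=y$). By \eqref{eq:rho}, $\varphi\le\tau_\lambda$, $\lambda\le2$, the Mecke equation and the BK inequality, every $\rho$ satisfies
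\[
\lambda\,\E_\rho\big[\gate\,\rho_\Cl(x)\big]\le C\sum_B\int\lambda\rho(w)\,(\OT_\lambda+\OT_\lambda^2)(z,x)\prod_{pq\in B}\tau_\lambda(p,q).
\]
The sum is over pointed blocks, and the integral is over their vertices other than $u$ and $v$. Likewise $\pi^{(1)}_\rho$ is bounded by the sum over unpointed blocks, without the factor at $(z,x)$. These bounds are linear in $\rho$, so they can be inserted successively into \eqref{eq:pi}, with $x=w_{i+1}$. This produces the ladders. In the first block $\lambda\rho(w_1)=\delta$. The path realising the handle is unblocked, including its far endpoint, so it contributes $\mu\tau_\mu$.
\end{proof}

A \emph{diagram} is a finite connected simple graph whose lines carry kernels. A line is \emph{ordinary} if it carries $\tau_\lambda$, and \emph{weighted} if it carries $\varphi^{[k]}$. To define the \emph{value} of a diagram, fix the marks of all vertices, integrate over the positions of all vertices but one, and take the supremum over the marks. By translation invariance it does not matter which vertex is left out. Since $\Pcal$ is a probability measure, $\|K_L\|_*$ is at most the value of $L$.

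An \emph{ear} is a path whose lines and interior vertices are new and whose endpoints, possibly equal, are old. Integrating over its interior vertices gives a convolution on $\Rd$. Hence we have the \emph{ear rule}: attaching an ear of $m\ge1$ ordinary lines multiplies the value by at most $P_m(\lambda)$. If the ear contains one weighted line in addition, the factor is at most $C_0\eps_kP_m(\lambda)$.

\begin{lemma}\label{lem:core}
Let $D$ be a $2$-connected diagram with at least three and at most $30$ lines. If all lines are ordinary, its value is at most $Cg$. If one is weighted and the others are ordinary, its value is at most $Cg^{1/3}\eps_k$.
\end{lemma}

\begin{proof}
In a $2$-connected graph every line lies on a cycle, and the graph can be built from any cycle by attaching ears \cite{Whi32}. Start from a cycle that contains the weighted line, if there is one. Each ear costs at most $C$, so we may assume that $D$ is a cycle. If it has at least three ordinary lines, the ear rule gives $Cg$ or $Cg\eps_k$ respectively.

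There remains $\int\varphi^{[k]}W\,\dd\xbar$, where $W$ is the convolution of two ordinary lines with fixed marks. We have $\int W^2\le P_4(\lambda)\le Cg$. Also $\|W^{[k]}\|_\infty\le C\eps_k$, by \eqref{eq:cos}, \eqref{eq:displace} and the ear rule. Since $\varphi\le1$, H\"older's inequality gives
\[
\int\varphi^{[k]}W\le\Big(\int\varphi^{[k]}\Big)^{2/3}\Big(\int W^{[k]}W^2\Big)^{1/3}\le Cg^{1/3}\eps_k.\qedhere
\]
\end{proof}

\begin{prop}[Convergence of the expansion]\label{prop:convergence}
For large $d$ and $0\le\mu<\lambda$, the identity \eqref{eq:expansion} holds, and
\[
\|R_{\mu,\lambda}\|_*\le Cg\,\delta\chi(\mu),\qquad\|R_{0,\lambda}^{[k]}\|_*\le C\lambda g^{1/3}\eps_k .
\]
\end{prop}

\begin{proof}
Take a ladder of length $n$ and put $j:=\lfloor n/2\rfloor\vee1$. Remove the handle, if there is one. By \eqref{eq:mass} this costs at most $C\chi(\mu)$. For $i\ge2$, the block $B_i$ and the rung leading to it are attached to the earlier blocks as follows. First comes an ear of at least two lines from $u_{i-1}$ through $w_i$ to $z_{i-1}\ne u_{i-1}$. For type II there follows an ear of at least three lines from $t_i$ through $w_i'$ and $u_i$ to $w_i$.

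We remove $j-1$ pairs $B_i,B_{i+1}$, starting from the far end. Each pair costs at most $Cg$. This is clear if one of its ears has three or more lines. Otherwise both blocks and both rungs are single lines, and $z_i=u_{i-1}$. In that case bound the rung $z_{i-1}u_i$ by $1$. What is left of the pair is the triangle $u_{i-1}u_iu_{i+1}$, which costs $P_3(\lambda)$.

We call the remaining diagram the \emph{core}. For $n=1$ it is a cycle. For $n\ge2$ it consists of two or three blocks and the rungs between them, so it has at most $22$ lines. It is $2$-connected, because the first ear of $B_2$ closes a cycle through whatever remains of the line or stem of $B_1$, and everything else is an ear with distinct endpoints. By Lemma~\ref{lem:core},
\[
\|K_L\|_*\le C\chi(\mu)\,(Cg)^j .
\]
Since $g\to0$, we may sum over $L$ and $n$ in Lemma~\ref{lem:ladder}. This proves \eqref{eq:expansion} and the first bound.

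For $\mu=0$ only ladders without a handle contribute. Apply \eqref{eq:cos} along a path from $u_0$ to $u_n$, and then apply \eqref{eq:displace}. This bounds $K_L^{[k]}$ by $Cn$ times a sum of at most $Cn$ diagrams. In each, one line of $L$ is replaced by a path made of one weighted line and at most four ordinary lines. Remove pairs as before. If the weighted line lies in the core, then the core costs $Cg^{1/3}\eps_k$. If it lies in a pair, then that pair costs $C\eps_k$, since each ear still has an ordinary line, and the core costs $Cg$. All other pairs cost $Cg$. Hence
\[
\|K_L^{[k]}\|_*\le C^n\,g^{1/3}\eps_k\,g^{(j-2)\vee0},
\]
and summing gives the second bound.
\end{proof}

\subsection{Consequences for the spectrum}

Put $\varPi_\lambda:=-R_{0,\lambda}/\lambda$ and $J_\lambda:=\varPhi+\varPi_\lambda$. For $\mu=0$, identity \eqref{eq:expansion} says that $1-\lambda J_\lambda$ is a left inverse of the self-adjoint operator $\OG_\lambda$. It is therefore the inverse:
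\begin{equation}\label{eq:OZE}
\OG_\lambda^{-1}=1-\lambda J_\lambda,\qquad\fG_\lambda(k)^{-1}=1-\lambda\fJ_\lambda(k),\qquad
\|\varPi_\lambda\|_*\le Cg,\qquad\|\varPi_\lambda^{[k]}\|_*\le Cg^{1/3}\eps_k .
\end{equation}
By \eqref{eq:positive}, the bottom of the spectrum of $\fG_\lambda(k)^{-1}$ is $\omega(k):=1/\|\fG_\lambda(k)\|>0$. Write $r_\mu(k):=\Sp(\fT_\mu(k))$.

\begin{corollary}\label{cor:spectrum}
For large $d$, $0\le\mu<\lambda$, $\delta=\lambda-\mu$ and $k\in\Rd$,
\begin{gather}
\delta\chi(\mu)\le1+Cg,\label{eq:AN}\\
\big|\omega(k)+\big(\delta+\mu\omega(k)\big)r_\mu(k)-1\big|\le Cg.\label{eq:twoscale}
\end{gather}
\end{corollary}

\begin{proof}
We suppress $k$. By \eqref{eq:expansion}, every unit vector $f$ satisfies
\[
\big|\langle\fG_\mu f,\fG_\lambda^{-1}f\rangle+\delta\langle f,\fT_\mu f\rangle-1\big|\le Cg\,\delta\chi(\mu).
\]
Put $Z:=\omega(1+\mu r_\mu)+\delta r_\mu$, and note that $1+\mu r_\mu\ge0$. Along approximate eigenvectors of $\fT_\mu$ for $r_\mu$, the sum of the two inner product terms is asymptotically at least $Z$. Along approximate eigenvectors of $\fG_\lambda^{-1}$ for $\omega$, it is asymptotically at most $Z$. So $|Z-1|\le Cg\,\delta\chi(\mu)$. At $k=0$ we have $Z\ge\delta\chi(\mu)$. This gives \eqref{eq:AN}, and \eqref{eq:twoscale} follows.
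\end{proof}

The bound \eqref{eq:AN} is an integrated form of the differential inequality of \cite{AN84}.

\section{Uniform Convergence}\label{sec:uniform}

We now remove the assumption on $F$. The next lemma does not use Section~\ref{sec:subcritical}.

\begin{lemma}[One sprinkling step]\label{lem:step}
There is $C_*\ge1$, depending only on $C_0$, such that for $d\ge64$, $2\le m\le31$, $\mu<\lambda_*$ and $0\le\delta\le1/\chi(\mu)$,
\[
P_m(\mu+\delta)\le P_m(\mu)+C_*\,\delta\,P_{m+1}(\mu)\qquad\text{and}\qquad P_m(\mu+\delta)\le C_*P_m(\mu).
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi(\mu)$ and insert \eqref{eq:sprinkle} into each of the $m$ factors. This gives a sum over $n_1,\dots,n_m\ge1$ of the terms
\[
\delta^{n-m}\;\OT_\mu^{n_1}(\cdot;a_1,b_1)\star\dots\star\OT_\mu^{n_m}(\cdot;a_m,b_m),\qquad n:=n_1+\dots+n_m.
\]
The term with $n=m$ is at most $P_m(\mu)$. For $n>m$, the convolution is an average, over the intermediate marks, of $f_1\star\dots\star f_n$, where each $f_i$ has the form $\tau_\mu(\cdot;a,b)$. Put $s_i:=\|f_i\|_1/\chi$. By \eqref{eq:mass}, each $s_i$ is at most $C$, and the average of $\prod_{i\le n}s_i$ is at most $\prod_{l\le m}\chi^{-n_l}\|\OT_\mu^{n_l}\|_*\le C^m$.

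Form $N:=\lfloor n/(m+1)\rfloor$ groups of $m+1$ functions, leaving at most $m$ functions over. The convolution of each group is bounded by $P_{m+1}(\mu)$. Apply \eqref{eq:young} to the groups, and use the $L^1$ norms of the leftover functions. Since $s^{1-1/N}\le1+s$, we obtain
\[
\|f_1\star\dots\star f_n\|_\infty\le Y_N\,P_{m+1}(\mu)\,\chi^{n-m-1}\Big(C^m+\prod_{i\le n}s_i\Big).
\]
Now average over the marks and use $\delta\chi\le1$. The terms with $n>m$ add up to at most
\[
2C^m\,\delta\,P_{m+1}(\mu)\sum_{n>m}n^{m-1}\,Y_{\lfloor n/(m+1)\rfloor},
\]
and the series is bounded uniformly in $d\ge64$. This proves the first inequality. The second follows from it, since $\delta P_{m+1}(\mu)\le\delta\|\tau_\mu\|_*P_m(\mu)\le CP_m(\mu)$.
\end{proof}

From now on $\kappa:=1+4C_*C_0$.

\begin{prop}[The forbidden-region argument]\label{prop:bootstrap}
For large $d$ we have $\lambda_O\le1+Cg$, and $F(\lambda)\le\kappa$ for all $\lambda<\lambda_O$.
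\end{prop}

\begin{proof}
We have $F(0)=1$. The polygons increase with $\lambda$, so Lemma~\ref{lem:step} shows that $F$ is continuous on $[0,\lambda_*)$. We show that $F$ takes no value in $(\kappa,\kappa+1]$ there.

Suppose that $0<\lambda<\lambda_*$ and $F(\lambda)\le\kappa+1$. Put $\alpha:=1/(2C_*)$. By \eqref{eq:AN}, for large $d$ we have $(\lambda-\mu)\chi(\mu)\le1+\alpha$ for all $\mu<\lambda$. Define
\[
\mu_0:=0,\qquad\mu_{j+1}:=\lambda\wedge\big(\mu_j+1/\chi(\mu_j)\big).
\]
This sequence reaches $\lambda$ in finitely many steps, because $\chi(\lambda)<\infty$. As long as $\mu_{j+1}<\lambda$, we have $\lambda-\mu_{j+1}\le\alpha/\chi(\mu_j)\le\alpha(\lambda-\mu_j)$. So $\mu_{j+1}-\mu_j\le2\alpha^j$ for all $j$. For $2\le m\le30$, the second inequality of Lemma~\ref{lem:step} gives $P_{m+1}(\mu_j)\le C_*^jP_{m+1}(0)\le C_*^jC_0P_m(0)$. The first inequality then gives
\[
P_m(\lambda)\le P_m(0)+2C_*C_0P_m(0)\sum_{j\ge0}(\alpha C_*)^j=\kappa P_m(0).
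\]
Hence $F\le\kappa$ on $[0,\lambda_*)$. Now \eqref{eq:AN} with $\mu=0$ shows that $\lambda_*\le1+Cg<2$, so $\lambda_*=\lambda_O$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:OZE} and~\ref{thm:IR}]
For $\lambda=0$ take $\varPi_0=0$. For $0<\lambda<\lambda_O$, all of Section~\ref{sec:subcritical} applies by Proposition~\ref{prop:bootstrap}. Theorem~\ref{thm:OZE} is then a rearrangement of \eqref{eq:OZE}, and $\triangle_\lambda\le\lambda^2P_3(\lambda)\le Cg$.

The spectrum of $\lambda\fT_\lambda(k)$ lies in $[-1,\omega(k)^{-1}-1]$, so the infrared bounds reduce to lower bounds on $\omega(k)$. From \eqref{eq:twoscale} with $\mu=0$ and from $\lambda\le1+Cg$ we get
\begin{equation}\label{eq:crude}
\omega(k)\ge1-\lambda\,\Sp(\fPhi(k))-Cg\ge(\eps_k\wedge1)-Cg.
\end{equation}

\emph{The bound \eqref{eq:IRsharp}.} It suffices to show that $\omega(k)\ge(1-C\beta)(\eps_k\wedge1)$. If $\eps_k\ge\beta^3$, this follows from \eqref{eq:crude}. So suppose that $t:=\eps_k/\beta^3<1$ and $\gamma\ge\beta^2$. Put $A:=1-\fPhi(0)$ and $D:=\fPhi(0)-\fPhi(k)$. Then $A+D\succeq\eps_k$ and $\|D\|\le C_0\eps_k$. Write a unit vector as $f=p+q$ with $p\in\ker A$ and $q\perp\ker A$. Since $\langle p,Dp\rangle\ge\eps_k\|p\|^2$ and $t\gamma\ge\eps_k/\beta$,
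\[
\langle f,(tA+D)f\rangle\ge\eps_k\big(\beta^{-1}\|q\|^2+1-\|q\|^2-3C_0\|q\|\big)\ge(1-C\beta)\eps_k .
\]
Let $\sigma:=\Sp(\fJ_\lambda(0))$. By \eqref{eq:OZE} and \eqref{eq:positive}, $|\sigma-1|\le Cg$ and $\lambda\sigma\le1$. Using $\sigma-\fJ_\lambda(0)\succeq0$, then \eqref{eq:OZE} and $tg=\beta\eps_k$, we find
\[
\sigma-\fJ_\lambda(k)\succeq t\big(\sigma-\fJ_\lambda(0)\big)+\fJ_\lambda(0)-\fJ_\lambda(k)\succeq tA+D-Ctg-Cg^{1/3}\eps_k\succeq(1-C\beta)\eps_k .
\]
Therefore $1-\lambda\fJ_\lambda(k)=(1-\lambda\sigma)+\lambda(\sigma-\fJ_\lambda(k))\succeq(1-C\beta)\eps_k$, as required.

\emph{The bound \eqref{eq:IRgeneral}.} The inequality $\cos2\theta\ge4|\cos\theta|-3$ gives
$\widehat\tau_\mu(2k;a,b)\ge4|\widehat\tau_\mu(k;a,b)|-3\widehat\tau_\mu(0;a,b)$.
Testing this against $|f|$ for unit vectors $f$, we obtain $r_\mu(2k)\ge4r_\mu(k)-3\chi(\mu)$.

Suppose that $\omega(k)\le g$. Then $\lambda\ge1-Cg$ by \eqref{eq:crude}. Choose $\delta:=\omega(k)/\sqrt g\le\sqrt g$, so that $\mu=\lambda-\delta$ satisfies $|\mu-1|\le C\sqrt g$. By \eqref{eq:twoscale}, $\delta r_\mu(k)\ge1-\sqrt g-Cg$. With \eqref{eq:AN} this gives $\delta r_\mu(2k)\ge1-4\sqrt g-Cg$. Then \eqref{eq:twoscale} at $2k$ gives $\mu\omega(2k)/\delta\le4\sqrt g+Cg$. We have shown that
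\begin{equation}\label{eq:doubling}
\omega(k)\le g\quad\Longrightarrow\quad\omega(2k)\le(4+C\sqrt g)\,\omega(k).
\end{equation}
By \eqref{eq:crude} and (H.2), we have $\omega(k)>g$ whenever $|k|\ge1$, and $\omega(k)\ge c(|k|^2\wedge1)$ whenever $\omega(k)>g$. For $0<|k|<1$, let $j\ge0$ be minimal with $\omega(2^jk)>g$. Then $2^j|k|<2$, and \eqref{eq:doubling} gives
\[
\omega(k)\ge(4+C\sqrt g)^{-j}\,c\,4^j|k|^2\ge c\,|k|^{2+C\sqrt g}.
\]

\emph{The critical point.} Paths are finite, so $\tau_\lambda\uparrow\tau_{\lambda_O}$ pointwise as $\lambda\uparrow\lambda_O$. By monotone convergence, the bounds on $P_2$ and $P_3$ hold at $\lambda_O$. Hence $\triangle_{\lambda_O}\le Cg$, and $\tau_\lambda\to\tau_{\lambda_O}$ in $L^2(\Rd\times\Ecal^2)$. By Plancherel's theorem there is a sequence $\lambda_n\uparrow\lambda_O$ along which $\fG_{\lambda_n}(k)\to\fG_{\lambda_O}(k)$ in norm for almost every $k$. The inverses $1-\lambda_n\fJ_{\lambda_n}(k)$ are uniformly bounded, so they converge for these $k$ as well. By the Cauchy--Schwarz inequality and \eqref{eq:OZE},
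\[
\|\fJ_\lambda(k)-\fJ_\lambda(l)\|^2\le2\|J_\lambda\|_*\|J_\lambda^{[k-l]}\|_*\le C\eps_{k-l}.
\]
Since $\eps_k\to0$ as $k\to0$, the maps $\fJ_{\lambda_n}$ are equicontinuous. They therefore converge at every $k$ to a continuous limit, which we call $\fPhi(k)+\fPi_{\lambda_O}(k)$. Let $\varPi_{\lambda_O}$ be the operator with Fourier multiplier $\fPi_{\lambda_O}$. Both have norm at most $Cg$.

The lower bounds on $\omega(k)$ pass to the limit. So $1-\lambda_O(\fPhi(k)+\fPi_{\lambda_O}(k))$ is invertible for every $k\ne0$, and its inverse is a continuous version of $\fG_{\lambda_O}(k)$. This gives the Ornstein--Zernike equation and both infrared bounds at $\lambda_O$.
\end{proof}

\appendix

\section{A Model Without a Spectral Gap}\label{app}

The example has two non-interacting marks. The mark with the larger mean degree determines $\Sp(\fPhi(k))$ near $k=0$, but the other mark becomes critical first.

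\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\Pcal$ be uniform on $\{1,2\}$. Let $p_1$ and $p_2$ be the centred Gaussian densities with covariance matrices $I$ and $\operatorname{diag}(\frac14,2,\dots,2)$. Put $\theta:=(12\pi)^{-d/2}$ and
\[
\varphi(\cdot;1,1):=2p_1,\qquad\varphi(\cdot;2,2):=2(1-\theta)p_2,\qquad\varphi(\cdot;1,2):=0.
\]
Then $\fPhi(k)$ is diagonal, with entries $\widehat p_1(k)$ and $(1-\theta)\widehat p_2(k)$. So $\Sp(\fPhi(0))=1$, $\|\varphi\|_*=2$, $\eps_k\ge1-\e^{-|k|^2/8}$ and $\|\varphi^{[k]}\|_*\le2(1-\e^{-|k|^2})\le16\eps_k$. This proves (H.1) and (H.2). For $d\ge3$ we have $\varphi\le2(2\pi)^{-d/2}$, so all double and triple convolutions are at most $g(d):=8(2\pi)^{-d/2}$. Hence (H.3) of \cite{DH} holds, with its exceptional sets $B(x)$ empty.

The two marks form separate single-mark models. Let $\lambda_1$ and $\lambda_2$ be the values of $\lambda$ at which they are critical. In a shortest path, $x_{2i}$ is not adjacent to $x_{2i+2}$. By the Mecke equation, the expected number of vertices at graph distance $n$ from a vertex of mark $1$ is thus at most $\lambda^n(1-2p_1^{\star3}(0))^{\lfloor n/2\rfloor}$. Since $p_1^{\star3}(0)=(6\pi)^{-d/2}$, we get $\lambda_1\ge1+(6\pi)^{-d/2}$.

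After rescaling space, the model of mark $2$ is normalised and satisfies Assumption H. It has intensity $(1-\theta)\lambda$ and parameter $g\le2p_2^{\star3}(0)\le C\theta$. Proposition~\ref{prop:bootstrap} gives $\lambda_2\le1+C\theta$. For large $d$ this is less than $\lambda_1$, so $\lambda_O=\lambda_2$.

Let $G_\lambda(k)$ be the diagonal entry of $\fG_\lambda(k)$ belonging to mark $2$. By Lemma~\ref{lem:basic}, $G_\lambda(0)\to\infty$ as $\lambda\uparrow\lambda_O$. By \eqref{eq:OZE} for the model of mark $2$,
\[
0<G_\lambda(k)^{-1}\le G_\lambda(0)^{-1}+(1+C\theta^{1/3})\big(1-\widehat p_2(k)\big).
\]
Fix a large $d$ and take $k=(t,0,\dots,0)$, so that $1-\widehat p_2(k)\le t^2/8$. For small $t>0$ we have $\widehat p_1(k)>1-\theta$, and hence $\eps_k=1-\e^{-t^2/2}$. Therefore
\[
\liminf_{t\downarrow0}\;\liminf_{\lambda\uparrow\lambda_O}\;\eps_k\,\lambda\|\fT_\lambda(k)\|\ge\frac4{1+C\theta^{1/3}}>3.\qedhere
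\]
\end{proof}

\end{document}
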